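\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{jthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HP}{\mathcal{HP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DP}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\X}{\widetilde{X}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\interior}{int}

\title[Half-plane structures on open Riemann surfaces]{Half-plane structures, measured foliations, and harmonic maps on open Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gupta and Wolf parametrized the half-plane differentials with a pole of finite order on a once-punctured compact Riemann surface by model maps at the puncture. We remove both finiteness assumptions. On every open Riemann surface other than $\C$, $\C^*$ and $\D$, the space of half-plane structures is homeomorphic to a space of models on the complement of a compact subsurface. There may be infinitely many half-planes, no growth condition is imposed, and the space is never empty. We also prove a Hubbard--Masur theorem that allows infinite area and infinite topological type together. It realizes measured foliations whose energy, possibly infinite, can be lowered only by a bounded amount by compactly supported changes.
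\end{abstract}

\maketitle

\section{Introduction}

A holomorphic quadratic differential on a Riemann surface determines a singular-flat metric, a horizontal measured foliation, and a harmonic projection from the universal cover to a tree of leaves. On a closed surface the foliation determines the differential, by the theorem of Hubbard and Masur \cite{HM}, and Wolf \cite{Wo} showed how to recover it from the harmonic map. On an open surface the area may be infinite, and the behavior at infinity becomes part of the data. The first such case is Strebel's theorem \cite[\S23]{St}, in which a punctured surface is glued from a half-infinite cylinder. Following an existence theorem of Gupta \cite{Gu}, Gupta and Wolf \cite{GW1} replaced the cylinder by half-planes.

\begin{jthm}[Gupta--Wolf]
Let $\Sigma$ be a compact Riemann surface of genus at least one, with a coordinate disk around a point $p$, and let $k\geq1$. Consider the differentials whose only pole is at $p$ and has order $k+2$, and whose critical graph is connected and cuts $\Sigma\setminus p$ into $k$ half-planes. They form a space homeomorphic to a space $\M(k)\cong\R^k\times S^1$ of model maps on the punctured disk. A differential corresponds to the model at bounded distance from its collapsing map.
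\end{jthm}

Later work has gone in two directions. For poles of finite order on a compact surface, arbitrary foliations were realized by Gupta and Wolf \cite{GW2,GW3} and by Dias, Gupta and Trnkova \cite{DGT}. For differentials of finite area, \v{S}ari\'c \cite{Sa1,Sa2}, building on Marden and Strebel \cite{MS}, extended the Hubbard--Masur theorem to arbitrary hyperbolic surfaces; Sagman and \v{S}ari\'c \cite{SS} treat pairs of foliations in that setting. In this article we assume neither finite order nor finite area.

A \emph{half-plane structure} on a possibly disconnected Riemann surface is a continuous function $u\geq0$, not identically zero, for which there is a holomorphic quadratic differential $q$ such that:
\begin{itemize}
\item $u=|\Im\int_x\sqrt q\,|$ near each point $x$ with $u(x)=0$;
\item each component of $\{u>0\}$, equipped with $q$ and $u$, is isomorphic to the upper half-plane $(\HH,dw^2,\Im w)$ or to its quotient by a real translation.
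\end{itemize}
These components are the \emph{faces}. Thus the surface is glued from half-planes and half-cylinders along the graph $\{u=0\}$, and $u$ is the height above this graph. The function $u$ determines $q$. We do not require the flat metric to be complete. Let $\HP(X)$ be the set of half-plane structures on $X$.

Let $K\subset X$ be a compact connected subsurface with smooth boundary that contains a homotopically nontrivial loop of $X$, and put $U=X\setminus K$. A \emph{model} is a half-plane structure on $U$ that tends to $0$ at $\partial K$. We extend models by zero to $K$, and write $\M(U)$ for the set of them. Both $\HP(X)$ and $\M(U)$ carry the topology of locally uniform convergence on $X$. Let $\omega$ be the equilibrium potential of $K$ (see \S\ref{sec:pot}). If $X$ is parabolic, for instance if it has finite conformal type, then $\omega\equiv1$.

The \emph{star} of a half-plane structure or a model $u$ is the tree with one vertex $O$ and one infinite prong for each component of $\{u>0\}$ in the universal cover $\X$. The \emph{collapsing map} $c_u$ sends $x\in\X$ to the point at height $u(x)$ on the corresponding prong.

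\begin{thm}\label{main}
Let $X$ be an open Riemann surface other than $\C$, $\C^*$ and $\D$, with $K$, $U$ and $\omega$ as above. For every $m\in\M(U)$ the following hold.
\begin{itemize}
\item \textnormal{(Synthetic-geometric)} There is a unique $u\in\HP(X)$ such that $|u-m|\leq C\omega$ for some constant $C$. Its half-planes and half-cylinders correspond bijectively to those of $m$.
\item \textnormal{(Geometric-analytic)} There is a unique equivariant harmonic map $h$ from $\X$ to the star of $m$ such that $d(h,c_m)\leq C\omega$ for some $C$. It is the collapsing map of $u$, and its Hopf differential is the differential of $u$.
\end{itemize}
The assignment $m\mapsto u$ is a homeomorphism $\M(U)\to\HP(X)$.
\end{thm}

\textit{Remarks.} (i) For $X=\Sigma\setminus p$ the condition is that $u-m$ be bounded. By the estimate \eqref{grad} below, one of the two differentials then has a pole of order $k+2$ exactly when the other does. Restricting to these gives the correspondence of \cite{GW1}.

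(ii) We work in the universal cover by necessity. The induced map to a $k$-pronged tree, used in \cite{GW1}, folds along any edge where a half-plane is glued to itself, and is not harmonic there.

(iii) The statement fails for $\C^*$, where a model may have cylinders of different circumferences at the two ends.

\medskip
\textit{Example.} Identify a neighborhood $U$ of the puncture of $\Sigma\setminus p$ with $\{|z|>1\}$. Let $f$ be a nonconstant real entire function whose critical and asymptotic values are real, such as $\cos$ or any iterate of $\exp$. Then $|\Im f(z+1/z)|$ is a model. Hence $\Sigma\setminus p$ has exactly one half-plane structure with $u=|\Im f(z+1/z)|+O(1)$. For transcendental $f$ it has infinitely many half-planes, and its differential has an essential singularity at $p$.

\medskip
Our second result concerns arbitrary foliations. We describe a \emph{measured foliation} $F=(T,\pi)$ on $X$ by an $\R$-tree $T$ with an isometric action of $\pi_1(X)$ and an equivariant surjection $\pi:\X\to T$, continuous and of class $W^{1,2}_\loc$. We require every nondegenerate arc of $T$ to contain a \emph{regular} point, meaning one whose preimage is a properly embedded line. Such a line is a \emph{leaf}. The leaf-space projection of a foliation with prong singularities is an example. In particular, so is the horizontal projection $\pi_q:\X\to T_q$ of a holomorphic differential $q$.

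The \emph{defect} of $F$ is
\[
\delta(F)=\sup_g\int_X\bigl(|\nabla\pi|^2-|\nabla g|^2\bigr),
\]
where $g$ runs over the equivariant $W^{1,2}_\loc$ maps to the completion of $T$ that agree with $\pi$ outside a compact subset of $X$. We say that $q$ \emph{realizes $F$ asymptotically} if there is an equivariant isometry between the completions of $T_q$ and $T$ under which $d(\pi_q,\pi)$ is bounded above by a Dirichlet potential (see \S\ref{sec:pot}). On a parabolic surface, bounded distance is enough.

\begin{thm}\label{hm}
Let $X$ be any Riemann surface covered by the disk, and let $F=(T,\pi)$ be a measured foliation on $X$ of finite defect. Assume that no closed leaf bounds a once-punctured disk on which $F$ has finite energy. Then exactly one holomorphic quadratic differential $q$ on $X$ realizes $F$ asymptotically. If $q_F$ is the Hopf differential of $\pi$, then
\begin{equation}\label{hell}
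\int_X\frac{|q-q_F|^2}{|q|+|q_F|}\leq4\,\delta(F).
\end{equation}
The defect is finite whenever $\pi$ is harmonic outside a compact subset of $X$.
\end{thm}

The last assertion applies to any foliation with prong singularities that agrees, outside a compact set, with the horizontal foliation of a holomorphic differential $q_0$ defined there. In that case the assumption on closed leaves is automatic, by an index count. If $q_0$ has a pole of order at least two at a puncture, then \eqref{hell} forces $\sqrt q$ and $\sqrt{q_0}$ to have the same principal part. This is the setting of \cite{GW2,GW3,DGT}, but here $q_0$ may have essential singularities and the ends of $X$ are arbitrary. The defect is also at most the energy, and finite energy is the setting of \cite{Sa1,Sa2}.

Conversely, a horizontal foliation has defect zero and satisfies the assumption on closed leaves. So Theorem~\ref{hm} characterizes the trees that arise from holomorphic differentials on $X$.

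Finally, the spaces in Theorem~\ref{main} are never empty.

\begin{thm}\label{exist}
Every open Riemann surface $X$ carries a holomorphic function $f$ whose critical values are real and which is unbounded on every divergent path. Consequently $|\Im f|\in\HP(X)$, the metric $|df|$ is complete, and the graph $f^{-1}(\R)$ is connected.
\end{thm}

Bishop and Rempe \cite{BR} construct on every open Riemann surface a meromorphic branched covering with three critical values. They also announce a holomorphic one with two critical values, deferring the details to a later article. That announcement would imply Theorem~\ref{exist}. We include a direct proof of the statement we need, which uses no quasiconformal maps.

Two limitations should be mentioned. We do not treat $\C$, $\C^*$ or tori in Theorem~\ref{hm}. We also give no explicit coordinates on $\M(U)$ when there are infinitely many faces, since deciding which gluings produce a punctured disk is a form of the type problem.

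\medskip
\textbf{Outline of the paper.} The use of harmonic maps to trees follows \cite{Wo,GW1,GW3}. The a priori bounds in \cite{GW1,GW3} come from the symmetry of a neighborhood of a pole. We obtain ours in \S4 from the convexity of energy \cite{KS} and the smallness of the group action. The linear prototype is Royden's decomposition of a function into a harmonic part and a potential \cite{SN}.

The other difficulty is to identify the foliation of the resulting Hopf differential when zeros can no longer be counted. For this we follow almost every straight ray to infinity, a device in the spirit of \cite{MS}. It is set up in \S2 and applied to half-plane structures in \S3. The three theorems are proved in \S5, \S6 and \S7.

\section{Preliminaries}

Except in \S7, $X$ is covered by the disk and $G=\pi_1(X)$. Invariant functions on $\X$ are regarded as functions on $X$.

\subsection{Dirichlet potentials}\label{sec:pot}

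Let $Y$ be a connected Riemann surface. A function $D\in W^{1,2}_\loc(Y)$ is a \emph{Dirichlet potential} if there are smooth compactly supported functions $D_n$ such that $\psi_n=|D-D_n|$ tends to $0$ in $L^2_\loc$ and $\|\nabla\psi_n\|_2\to0$. We keep this notation throughout, and write $\DP(Y)$ for the space of Dirichlet potentials.

The following facts are classical \cite{AS,SN}. The surface $Y$ is parabolic (compact surfaces included) if and only if $1\in\DP(Y)$. If it is not parabolic, then for each compact $B\subset Y$,
\begin{equation}\label{hardy}
\|D\|_{L^2(B)}\leq C_B\|\nabla D\|_2\qquad(D\in\DP(Y)).
\end{equation}
Let $K$ be a compact subsurface of an open surface $Y$, and let $Y_n$ be an exhaustion. The \emph{equilibrium potential} $\omega$ of $K$ is the limit of the functions that equal $1$ on $K$, vanish on $\partial Y_n$, and are harmonic in between. It is superharmonic, belongs to $\DP(Y)$, and satisfies $0<\omega\leq1$. It is identically $1$ exactly when $Y$ is parabolic.

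\begin{lem}\label{liou}
Let $v\geq0$ be continuous, with $v\leq D$ for some $D\in\DP(Y)$.
\begin{enumerate}
\item[(a)] If $v$ is subharmonic, it is constant, and it is zero unless $Y$ is parabolic.
\item[(b)] If $v$ is subharmonic off $K$, then $v\leq(\max_Kv)\,\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $(v-\psi_n)_+$ has compact support. Testing the subharmonicity of $v$ against it and using Cauchy--Schwarz gives
\[
\int_{\{v>\psi_n\}}|\nabla v|^2\leq\|\nabla\psi_n\|_2^2 .
\]
Along a subsequence $\psi_n\to0$ almost everywhere, so $\nabla v=0$ by Fatou's lemma. If $v=c>0$, the functions $(c-\psi_n)_+$ show that $c\in\DP(Y)$. This proves (a). For (b), apply (a) to $(v-(\max_Kv)\omega)_+$, which is subharmonic and vanishes on $K$.
\end{proof}

\subsection{Quadratic differentials}\label{sec:qd}

For a holomorphic differential $q$ on $X$, the pseudo-distance $\inf\int|\Im\sqrt q|$, taken over paths in $\X$, defines an $\R$-tree $T_q$ and the projection $\pi_q$. We use two standard properties, which follow from the trajectory structure on simply connected surfaces \cite{St}. Vertical arcs embed isometrically in $T_q$. All but countably many points of $T_q$ have as preimage a single horizontal trajectory, which is a properly embedded line.

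Let $q\not\equiv0$ be holomorphic on $Y$. A \emph{ray} is a maximal straight half-line $\nu:[0,\tau)\to Y$ in the flat metric, parametrized by arclength. Fix a slope. For almost every $x$, the two rays from $x$ with this slope do not run into zeros. Such a ray leaves every compact subset of $Y$ if $\tau<\infty$.

\begin{lem}\label{rays}
Let $D\in\DP(Y)$ be continuous, and let $\rho$ be a conformal density of finite area. For almost every $x$, both rays $\nu$ from $x$ with the given slope satisfy:
\begin{enumerate}
\item[(a)] if $\tau=\infty$, then $D(\nu(s))=o(s)$;
\item[(b)] if $\tau<\infty$, then $D(\nu(s))\to0$ as $s\to\tau$, and $\int_\nu\rho<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
On the double cover where $\sqrt q$ is defined, the rays are orbits of a partially defined flow preserving flat area. Put
\[
f^*(x)=\sup_{0<s<\tau}\frac1s\int_0^s|f(\nu(t))|\,dt .
\]
Composition with the flow, extended by zero where undefined, is a semigroup of contractions of $L^1$ and $L^\infty$. The maximal ergodic theorem \cite[\S VIII.7]{DS} therefore gives $\|f^*\|_2\leq C\|f\|_2$. The choice $f=\rho/|q|^{1/2}$ proves the assertion about $\rho$.

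Let $f_n$ be the flat norm of $\nabla\psi_n$. Along a subsequence, $f_n^*(x)\to0$ and $\psi_n(x)\to0$ for almost every $x$. Since $D$ is absolutely continuous on almost every ray,
\[
|D(\nu(s))|\leq|D_n(\nu(s))|+\psi_n(x)+sf_n^*(x).
\]
Each $D_n$ is bounded, and vanishes near the end of a finite ray. Let $s\to\tau$ and then $n\to\infty$.
\end{proof}

\subsection{Harmonic maps to trees}\label{sec:harm}

Let $T$ be a complete separable $\R$-tree. We use Sobolev maps in the sense of \cite{KS}. The length of a path in $T$ equals the total variation of its distance from any fixed $z\in T$. So for $g\in W^{1,2}_\loc$ and $f_z=d(g,z)$, the pullback tensor of $g$ is $df_z\otimes df_z$ almost everywhere, whatever $z$ is. We write $\nabla g=\pm\nabla f_z$. The energy density is $|\nabla g|^2$ and the Hopf differential is $-4(\partial f_z)^2$.

A map is \emph{harmonic} if it locally minimizes energy. We use the following known facts \cite{KS,GS,Wo,DW}.
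\begin{itemize}
\item The Dirichlet problem on a disk is solvable, harmonic maps are locally Lipschitz, and the distance between two harmonic maps is subharmonic. Hence an $L^2_\loc$ limit of harmonic maps is harmonic.
\item The Hopf differential $q$ of a harmonic map is holomorphic. Near a point where $q=dw^2\neq0$, the map is $\Im w$ followed by an isometric embedding of an interval.
\item Suppose that a map is locally the projection of the horizontal foliation of a holomorphic $q$ to its local leaf space, followed by an isometric embedding. Then it is harmonic, with Hopf differential $q$.
\end{itemize}

In a tree, the convexity inequalities of \cite{KS} become identities.

\begin{lem}\label{seg}
Let $g,g'$ be $W^{1,2}_\loc$ maps to $T$, and let $r=d(g,g')$. For a Sobolev function $0\leq\varphi\leq r$, let $g_\varphi$ be the point of $[g,g']$ at distance $\varphi$ from $g$. Then $g_\varphi\in W^{1,2}_\loc$, and there is a measurable choice of sign $\alpha=\pm\nabla g$, independent of $\varphi$, such that $\nabla g_\varphi=\pm(\alpha+\nabla\varphi)$.
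\end{lem}

\begin{proof}
The point $g_\varphi$ is a Lipschitz function of $(g,g',\varphi)$, so the map is Sobolev. Choose a countable subset of $T$ that is dense in every arc. For $z$ in this subset, let $E_z$ be the set where $z$ is interior to $[g,g']$. These sets cover $\{r>0\}$.

On $E_z$ we have $d(g_\varphi,z)=|f_z-\varphi|$, so the formula holds there with $\alpha=-\nabla f_z$. On $E_z\cap E_{z'}$ the function $f_z-f_{z'}$ takes at most two values. Thus $\alpha$ is well defined almost everywhere on $\{r>0\}$, and it is invariant if $g$ and $g'$ are equivariant. On $\{r=0\}$ we have $g_\varphi=g$ and $\nabla\varphi=0$ almost everywhere, so either sign will do.
\end{proof}

Taking $\varphi=r$ and $\varphi=r/2$ gives
\begin{gather}
\min_\pm|\nabla g\pm\nabla g'|\leq|\nabla r|,\label{close}\\
|\nabla g_{r/2}|^2=\tfrac12|\nabla g|^2+\tfrac12|\nabla g'|^2-\tfrac14|\nabla r|^2.\label{mid}
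\end{gather}
If $\varphi$ has compact support in a region where $g$ is harmonic, then
\begin{equation}\label{var}
\int\alpha\cdot\nabla\varphi\geq0 .
\end{equation}
To see this, localize by a partition of unity and compare $g$ with $g_{s\varphi}$ as $s\downarrow0$.

\section{Ends and model maps}

In this section $X$, $K$, $U$ and $\omega$ are as in Theorem~\ref{main}. We show that a harmonic map asymptotic to a collapsing map is again a collapsing map, and that its asymptotic class determines it.

\subsection{Height functions}

\begin{defn}
Let $Y$ be $X$ or $U$. A \emph{height function} on $Y$ is a continuous function $u\geq0$ on $X$, not identically zero, together with a holomorphic differential $q$ on $Y$, such that:
\begin{itemize}
\item near each point where $q\neq0$, we have $u=|\Im w|$ for some coordinate $w$ with $dw^2=q$;
\item $u$ vanishes on $X\setminus Y$ and on each component of $Y$ where $q\equiv0$.
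\end{itemize}
\end{defn}

Half-plane structures and models are height functions. A height function is subharmonic on $X$ and harmonic where it is positive. Near a point $x\in Y$ with $u(x)=0$ it equals $|\Im\int_x\sqrt q|$; at a zero of $q$ this follows by going along the horizontal prongs and then along vertical segments. So wherever $q\not\equiv0$, the zero set is a locally finite graph without endpoints.

Since $|\nabla u|^2=|q|$, Caccioppoli's inequality and the mean value inequality give
\begin{equation}\label{grad}
|q(x)|^{1/2}\leq \frac CR\sup_{|z-x|<R}u
\end{equation}
on coordinate disks in $Y$.

\begin{lem}[Topological lemma]\label{top}
Let $u$ be a height function. Each component $W$ of $\{u>0\}$ in $\X$ is simply connected. Distinct sectors at a point of the zero graph lie in distinct components.
\end{lem}

\begin{proof}
Consider a Jordan curve in $\X$ that lies in $W$, except possibly for one point $x$ of the zero graph. We claim that $u>0$ inside it.

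If $Y=U$, the curve misses the preimage of $K$. The components of that preimage are unbounded, because $K$ contains a nontrivial loop, so the enclosed disk misses it too. If $u$ vanished somewhere inside the curve, its zero set in the closed disk would be a finite graph with no endpoint other than $x$. This graph would contain a cycle. By the maximum principle $u\equiv0$ inside the cycle, which is impossible since $q\not\equiv0$.

The claim gives both assertions, because a curve through two sectors at $x$ would enclose part of an edge.
\end{proof}

Hence on each $W$ we have $u=\Im w$ for a holomorphic $w:W\to\HH$ with $dw^2=q$. The stabilizer of $W$ changes $w$ by real translations. So $u$ is a half-plane structure exactly when each $w$ is a conformal isomorphism.

In that case the lemma and \S\ref{sec:harm} show that $c_u$ is harmonic over $Y$. It is continuous and of class $W^{1,2}_\loc$ on all of $\X$, with $|\nabla c_u|=|\nabla u|$. An element of $G$ that fixes an arc of the star preserves a half-plane, so the pointwise stabilizers of arcs are cyclic.

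\subsection{Recognizing half-planes}

Call a ray \emph{short} if it has finite length and $u$ has a positive limit along it.

\begin{lem}\label{short}
Let $u$ be a height function with $|u-u_0|\leq C\omega$, where $u_0\in\HP(X)\cup\M(U)$.
\begin{enumerate}
\item[(a)] For each slope, almost no ray of the differential of $u$ is short.
\item[(b)] If every $w:W\to\HH$ is injective, then $u$ is a half-plane structure.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Almost every short ray leaves every compact subset of $Y$. It then leaves every compact subset of $X$, since $u=0$ on $X\setminus Y$. Apply Lemma~\ref{rays} on each component of $Y$, to the product of $\omega$ with a smooth function that vanishes near $K$ and equals $1$ outside a compact set. It shows that $\omega\to0$ along almost every short ray, so $u_0$ has the same positive limit as $u$.

The tail of such a ray lies in one face of $u_0$, at heights bounded above and away from zero, and it leaves every compact set. So the face is a half-plane, and its coordinate $\zeta$ tends to infinity along the ray. The density $|d\zeta|/(|\zeta|\log|\zeta|)$ on $\{|\zeta|>2\}$ has finite area but infinite integral along the ray. There are countably many faces, so Lemma~\ref{rays}(b) proves (a).

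(b) Suppose that $\Omega=w(W)\neq\HH$. Since $\Omega$ is simply connected, $\HH\setminus\Omega$ contains a nondegenerate continuum $E$. Choose distinct $e_1,e_2\in E$ and a point $a\in\Omega$ not collinear with them. The lines parallel to $[a,e_1]$ that meet $E$ fill a band of positive width containing $a$. So from a set of positive area in $\Omega$, a ray with this slope leaves $\Omega$ at a point of $\HH$. These rays are short, contradicting (a).
\end{proof}

\begin{prop}\label{recog}
Let $u_0\in\HP(X)\cup\M(U)$, and let $h$ be a continuous equivariant map from $\X$ to the star of $u_0$, with $d(h,c_{u_0})\leq C\omega$. Suppose that $h$ is harmonic over $Y$ and equals $O$ elsewhere. Then $u=d(h,O)$ is a half-plane structure on $Y$. Each open prong is the image of exactly one of its half-planes in $\X$, so that $h=c_u$.
\end{prop}

\begin{proof}
The function $u$ is unbounded, since $u_0$ is. By the local form of harmonic maps it is a height function, whose differential is the Hopf differential of $h$.

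Fix a prong, and let $\zeta$ be the coordinate on the corresponding half-plane of $u_0$. On $\{\Im\zeta>C\}$ the map $h$ takes values in this open prong. So this set lies in a component $W$ of $\{u>0\}$, and on it $|\Im(w-\zeta)|\leq C$. It follows that $dw/d\zeta\to1$ uniformly as $\Im\zeta\to\infty$. Hence $w$ is injective on the convex set $V=\{\Im\zeta>C_1\}$ for a large $C_1$. Every point that $h$ sends to height greater than $C_1+C$ on the prong lies in $V$.

Take any component of $\{u>0\}$ that is mapped into the prong. By Lemma~\ref{short}(a), the upward vertical ray from almost every point of it is infinite, and so ends up in $V$. Thus the component is $W$.

If two such points have the same image under $w$, then their rays eventually coincide, by injectivity on $V$. The points are therefore equal. So $w$ is injective off a null set. Being open, it is injective, and Lemma~\ref{short}(b) completes the proof.
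\end{proof}

\subsection{Asymptotic structures coincide}

\begin{lem}\label{uniq}
Let $u,u'$ both lie in $\HP(X)$, or both in $\M(U)$. If $|u-u'|\leq C\omega$, then $u=u'$.
\end{lem}

\begin{proof}
Let $W\subset\X$ be a half-plane of $u$, and put $A=W\cap\{u>C\omega\}$. The function $u-C\omega$ is subharmonic on $W\cong\HH$ and is at most $\Im w$. By the Phragm\'en--Lindel\"of principle it is unbounded on every component of $A$. So every component meets the connected subset $W\cap\{u>C\}$ of $A$, and $A$ is connected. Since $u'>0$ on $A$, the set $A$ lies in one half-plane $W'$ of $u'$.

Points of $W$ with $u>2C$ have $u'>C$, so the same construction takes $W'$ back to $W$. This identifies the two stars equivariantly. If $c_u(x)$ and $c_{u'}(x)$ lie on different prongs, then $u(x)$ and $u'(x)$ are both at most $C\omega(x)$. Hence $r=d(c_u,c_{u'})\leq2C\omega$ everywhere.

For models, $r$ vanishes on $K$, so $r=0$ by Lemma~\ref{liou}(b). In $\HP(X)$, Lemma~\ref{liou}(a) shows that $r$ is constant. Suppose that $r>0$. Then $X$ is parabolic, so it is not a single face, and $u$ has zeros. The two differentials agree by \eqref{close}, and $u'=r$ on $\{u=0\}$. Now $\{u'=r\}$ is a union of complete horizontal lines in $\X$, so $\{u=0\}$ contains such a line. The two half-planes of $u$ adjacent to it form a copy of $\C$ in $\X$. This is impossible.
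\end{proof}

\section{Estimates for least-energy maps}

Let $Y$ be $X$ or a connected open subset of $X$. Let $T$ be a complete separable $\R$-tree with an isometric $G$-action, and let $\pi$ be a continuous equivariant $W^{1,2}_\loc$ map from the preimage of $Y$ in $\X$ to $T$. Let $\Cc$ be the set of equivariant $W^{1,2}_\loc$ maps that agree with $\pi$ outside a compact subset of $Y$. Put
\[
J(g)=\int_Y\bigl(|\nabla g|^2-|\nabla\pi|^2\bigr),\qquad\delta=-\inf_{\Cc}J .
\]
Throughout this section we assume:
\begin{itemize}
\item[$(*)$] either $Y$ is not parabolic, or $Y=X$ and the pointwise stabilizers of nondegenerate arcs of $T$ are cyclic.
\end{itemize}

\subsection{An a priori bound}

The next lemma prevents maps from drifting off to infinity in $T$. Its commutator argument is of the kind used by Bestvina \cite{Be} and Paulin \cite{Pa}.

\begin{lem}\label{coer}
For each compact $B\subset Y$ there is a constant $C$ such that, for all $g\in\Cc$, the function $r=d(g,\pi)$ satisfies
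\[
\|r\|_{L^2(B)}\leq C(1+\|\nabla r\|_2).
\]
\end{lem}

\begin{proof}
If $Y$ is not parabolic, this is \eqref{hardy}. Otherwise $Y=X$ is not a disk, punctured disk or annulus, so $G$ contains a free group $\langle a,b\rangle$ of rank two. Fix $z_0\in T$. For $z\in T$, let $L$ be the largest displacement of $z$ or $z_0$ by $a$ or $b$. We claim that
\begin{equation}\label{disp}
d(z,z_0)\leq20L .
\end{equation}
Suppose not. Each of $a^{\pm1},b^{\pm1}$ moves the endpoints of $[z_0,z]$ by at most $L$. On the part of this segment farther than $L$ from its endpoints, it therefore acts as a translation along the segment by at most $L$. So the commutators $[a,b]$ and $[a^{-1},b]$ fix a nondegenerate middle arc. They do not commute, which contradicts $(*)$.

Choose a compact set $B'\subset\X\cong\D$ that projects onto $B$, and a Euclidean disk $\Omega\Subset\D$ containing $B'$, $aB'$ and $bB'$. The Poincar\'e inequality
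\[
\iint_{\Omega\times\Omega}d(g(x),g(y))^2\leq C\int_\Omega|\nabla g|^2
\]
and the triangle inequality bound the $L^2(B')$ norms of $d(g(x),g(ax))$ and $d(g(x),g(bx))$ by $C\|\nabla g\|_{L^2(\Omega)}$. By equivariance, these two functions are the displacements of $g(x)$ by $a$ and $b$. Apply \eqref{disp} with $z=g(x)$, and use $|\nabla g|\leq|\nabla\pi|+|\nabla r|$, which follows from \eqref{close}.
\end{proof}

\begin{prop}\label{defect}
If $\pi$ is harmonic outside a compact subset of $Y$, then $\delta<\infty$.
\end{prop}

\begin{proof}
Let $0\leq\eta\leq1$ be smooth, compactly supported in $Y$, and equal to $1$ near that compact subset. For $g\in\Cc$, apply Lemma~\ref{seg} to the pair $(\pi,g)$. By \eqref{var}, $\int\alpha\cdot\nabla((1-\eta)r)\geq0$. Hence
\[
J(g)=\int\bigl(2\alpha\cdot\nabla r+|\nabla r|^2\bigr)\geq2\int\alpha\cdot\nabla(\eta r)+\|\nabla r\|_2^2 .
\]
As $|\alpha|=|\nabla\pi|$, Lemma~\ref{coer} gives $J(g)\geq\|\nabla r\|_2^2-C(1+\|\nabla r\|_2)$. This is bounded below.
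\end{proof}

\subsection{The harmonic map}

\begin{prop}\label{harm}
If $\delta<\infty$, there is an equivariant harmonic map $h$ over $Y$ such that $r=d(h,\pi)$ lies in $\DP(Y)$ and $\|\nabla r\|_2^2\leq2\delta$.
\end{prop}

\begin{proof}
The set $\Cc$ is closed under taking pointwise midpoints. By \eqref{mid}, $J$ is midpoint convex, and
\begin{equation}\label{cauchy}
\|\nabla d(g,g')\|_2^2\leq2(J(g)+\delta)+2(J(g')+\delta)\qquad(g,g'\in\Cc).
\end{equation}
Let $\Cc_n=\{g\in\Cc:J(g)\leq-\delta+1/n\}$. Fix a closed disk $B\subset Y$, and put $\varrho(g,g')=\|d(g,g')\|_{L^2(B)}$. By \eqref{cauchy} with $g'=\pi$ and Lemma~\ref{coer}, $\varrho(\cdot,\pi)$ is bounded on $\Cc_1$. So the numbers $\varrho_n=\inf_{\Cc_n}\varrho(\cdot,\pi)$ increase to a finite limit.

Choose $g_n\in\Cc_n$ with $\varrho(g_n,\pi)^2\leq\varrho_n^2+1/n$. For $n\leq l$ the midpoint of $g_n$ and $g_l$ lies in $\Cc_n$. The $\mathrm{CAT}(0)$ inequality gives
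\[
\tfrac14\varrho(g_n,g_l)^2\leq\tfrac12\varrho(g_n,\pi)^2+\tfrac12\varrho(g_l,\pi)^2-\varrho_n^2\longrightarrow0 .
\]
By \eqref{cauchy} and the Poincar\'e inequality, $(g_n)$ is Cauchy in $L^2_\loc$. Let $h$ be its limit.

The compactly supported functions $d(g_n,\pi)$ tend to $r$ in $L^2_\loc$. By \eqref{cauchy}, their Dirichlet integrals are at most $2\delta+2/n$. Mazur's lemma then gives $r\in\DP(Y)$ and $\|\nabla r\|_2^2\leq2\delta$.

Finally, replace $g_n$ over a small disk by the solution of the Dirichlet problem with the same boundary values. The new map $g_n'$ still lies in $\Cc_n$. The function $d(g_n,g_n')$ vanishes off the disk, so it tends to $0$ in $L^2$ by \eqref{cauchy}. On this disk, $h$ is therefore an $L^2$ limit of harmonic maps, and is harmonic.
\end{proof}

\section{Proof of Theorem \ref{main}}

We construct the correspondence in both directions, and then prove that it is continuous.

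\subsection{From a model to a half-plane structure}

Let $m\in\M(U)$. Its collapsing map $c_m$ is harmonic off $K$, and its star has cyclic arc stabilizers. Propositions~\ref{defect} and~\ref{harm}, with $Y=X$ and $\pi=c_m$, give a harmonic map $h$ with $d(h,c_m)\in\DP(X)$. This distance is subharmonic off $K$, and on $K$ it equals $u=d(h,O)$. By Lemma~\ref{liou}(b),
\begin{equation}\label{sharp}
|u-m|\leq d(h,c_m)\leq(\max_Ku)\,\omega .
\end{equation}
By Proposition~\ref{recog}, $u\in\HP(X)$ and $h=c_u$. The stars of $u$ and $m$ are identified equivariantly. So their faces correspond, and each face is a half-plane or a half-cylinder according to the stabilizer of its prong.

Lemma~\ref{uniq} shows that $u$ is unique. Any other harmonic map as in the theorem is, by Proposition~\ref{recog}, the collapsing map of a half-plane structure asymptotic to $m$, and hence of $u$. Its bounded distance from $c_m$ determines the prong to which each half-plane is sent. It therefore equals $h$.

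\subsection{From a half-plane structure to a model}

Let $u\in\HP(X)$. Choose a smooth compactly supported $0\leq\eta\leq1$ that equals $1$ near $K$. Define $\pi$ by lowering $c_u$ along its prong to height $(1-\eta)u$.

Each of the finitely many components $Y$ of $U$ is non-parabolic, and $\pi$ is harmonic outside a compact subsurface $K_Y\subset Y$. Let $\omega_Y$ be the equilibrium potential of $K_Y$ in $Y$. Propositions~\ref{defect} and~\ref{harm} and Lemma~\ref{liou}(b) give a harmonic map $h$ over $Y$ with $d(h,\pi)\leq C\omega_Y$.

The function $\omega_Y$ tends to $0$ at $\partial K$, and $\omega_Y\leq C\omega$ by the maximum principle. So these maps extend continuously by $O$ over $K$, and the extension satisfies $d(h,c_u)\leq C\omega$. By Proposition~\ref{recog}, $m=d(h,O)$ is a model with $|u-m|\leq C\omega$. It is the only one, by Lemma~\ref{uniq}. Thus $m\mapsto u$ is a bijection.

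\subsection{Continuity}

Let $(m_i,u_i)$ be corresponding pairs, and suppose that one of the two sequences converges to $u_0$ in its space. Put $M_i=\max_Ku_i$. We first show that the $M_i$ are bounded. This is clear if $(u_i)$ converges.

Suppose that $(m_i)$ converges and $M_i\to\infty$ along a subsequence. By \eqref{sharp} and \eqref{grad}, a further subsequence of $u_i/M_i$ converges locally uniformly to a subharmonic function $v$ with $v\leq\omega\leq1$ and $\max_Kv=1$. Hence $v\equiv\omega\equiv1$. So $X$ is parabolic, and any given compact connected set lies in one face of $u_i$ for large $i$. This is impossible, since $G$ is non-abelian and faces have cyclic fundamental groups.

By \eqref{sharp}, the other sequence is now locally bounded. It is equicontinuous by \eqref{grad}; for models we also use a harmonic barrier along $\partial K$. Pass to a subsequence along which the functions converge to $v$ and their differentials converge as well. Then $|v-u_0|\leq C\omega$, so $v$ is unbounded.

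Near a point where the limiting differential is nonzero, the natural coordinates converge, and the form $|\Im w|$ passes to the limit. On a component where the limiting differential vanishes, $v$ is constant. This can happen only on a component of $U$, and there the constant is $0$. So $v$ is a height function.

A compact connected subset of a component $W$ of $\{v>0\}$ in $\X$ eventually lies in one half-plane of the approximating structures. By Hurwitz's theorem, $w$ is injective on $W$. By Lemma~\ref{short}(b), $v$ is a half-plane structure, and by Lemma~\ref{uniq} it is the one corresponding to $u_0$. The whole sequence therefore converges to it. \qed

\section{Proof of Theorem \ref{hm}}

Write $\overline T$ for the completion of $T$. Let $t$ be a regular point interior to an arc. Its leaf cuts $\X$ into two connected sets. Hence $\overline T\setminus\{t\}$ has exactly two components, and their preimages are connected. The stabilizer of $t$ acts freely and properly discontinuously on a line, so it is cyclic. Thus $(*)$ holds, and the last assertion of the theorem is Proposition~\ref{defect}.

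Let $h:\X\to\overline T$ be given by Proposition~\ref{harm}, and let $q$ be its Hopf differential. The function $D=d(h,\pi)$ is a continuous Dirichlet potential. By \eqref{close},
\[
|q-q_F|^2\leq2|\nabla D|^2(|q|+|q_F|),
\]
which gives \eqref{hell}. The local form of harmonic maps shows that $h=\phi\circ\pi_q$, where $\phi:T_q\to\overline T$ is equivariant, $1$-Lipschitz, and isometric on the image of each vertical arc. We show that $\phi$ is an isometry with dense image.

\subsection{The map does not fold}

\begin{lem}
The map $\phi$ is an isometric embedding.
\end{lem}

\begin{proof}
We may assume that $q\not\equiv0$. Any two points where $q\neq0$ are joined by finitely many horizontal and vertical arcs. So $\phi$ is piecewise isometric on the segment between their images in $T_q$. If $\phi$ is not isometric, it therefore folds some small segment in half.

It follows that there are points $x_1,x_2\in\X$ and a horizontal trajectory $\ell$ separating them, such that $h(x_1)$ and $h(x_2)$ lie in the same component of $\overline T\setminus\{h(\ell)\}$. This persists when $x_1$, $x_2$ and $\ell$ are moved slightly. By Fubini's theorem, we may assume that Lemma~\ref{rays} holds for $D$ along the vertical rays from $x_1$ and $x_2$, along both halves of $\ell$, and along the vertical rays from almost every point of $\ell$.

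Choose a regular point $t$ separating $h(\ell)$ from both $h(x_i)$. Let $T^+$ and $T^-$ be the components of $\overline T\setminus\{t\}$, with $h(\ell)\in T^-$. The sets $A^\pm=\pi^{-1}(T^\pm)$ are open, connected and disjoint.

Along a vertical ray, $h$ is a unit-speed geodesic. Suppose that it starts in $T^\pm$ and moves away from $t$, and that Lemma~\ref{rays} holds for the ray. Then $D$ is eventually smaller than $d(h,t)$, so a tail of the ray lies in $A^\pm$. The ray is proper in $\X$. From each point not mapped to $t$, at least one of the two vertical rays moves away from $t$.

Take such rays from $x_1$ and $x_2$. They miss $\ell$, because $h$ maps them into $T^+$. Join their tails by a compact path $\sigma$ in $A^+$. This produces a proper curve $\Lambda\subset A^+$ whose ends are on opposite sides of $\ell$, and which meets $\ell$ only along $\sigma$. Intersection number modulo $2$ with $\Lambda$ assigns a locally constant parity to the points of $\X\setminus\Lambda$. Far points on the two halves of $\ell$ have opposite parities.

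We claim that $A^-$ contains points of each of these parities. If a half of $\ell$ has finite length, then $D\to0$ along it, so its far points lie in $A^-$.

If it has infinite length, take a vertical ray from a generic far point of it, moving away from $t$. This ray ends up in $A^-$. It misses the two tails of $\Lambda$, since $h$ maps it into $T^-$. It also misses $\sigma$. Indeed, the projection $\pi_{-q}$ to the vertical leaf space is constant on the ray, bounded on $\sigma$, and isometric on $\ell$. So the parity is constant along the ray, and the claim follows.

But $A^-$ is connected and disjoint from $\Lambda$, so it has only one parity. This is a contradiction.
\end{proof}

\subsection{No leaves are lost}

\begin{lem}
The closure $T'$ of $h(\X)$ is all of $\overline T$.
\end{lem}

\begin{proof}
The set $T'$ is an invariant closed subtree, and $v=d(\pi,T')$ satisfies $v\leq D$. Apply Lemma~\ref{seg} to $\pi$ and its projection to $T'$. Here $\alpha=-\nabla v$ on $\{v>0\}$. The function $\varphi=(v-\psi_n)_+$ has compact support, so
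\[
\int_{\{v>\psi_n\}}\bigl(|\nabla v|^2-|\nabla\psi_n|^2\bigr)=-J(\pi_\varphi)\leq\delta(F).
\]
Letting $n\to\infty$, we see that $v$ has finite Dirichlet integral.

Suppose that $v(x)>0$. In the interior of the arc from $T'$ to $\pi(x)$, choose regular points $t_0,t_1,t_2$, in this order, and put $c=d(t_0,T')$. Let $A$ be the preimage of the component of $\overline T\setminus\{t_0\}$ not containing $T'$. Translates of $A$ are disjoint or equal. So $A/H$ embeds in $X$, where $H$ is the cyclic stabilizer of $t_0$.

On $A/H$ we have $|\nabla\pi|=|\nabla v|$, so $F$ has finite energy there. We also have $D\geq c$ there. Hence the restriction of $\chi_n=(1-\psi_n/c)_+$ to $A/H$ vanishes outside a compact subset of $X$. These functions tend to $1$ in $L^2_\loc$, and their Dirichlet integrals tend to $0$.

If $H$ is infinite, then $A/H$ is an annulus bounded by a closed leaf, and together with this leaf it is closed in $X$. By hypothesis it is not a punctured disk. So it is conformally a round annulus, and each $\chi_n$ vanishes near one boundary circle.

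If $H$ is trivial, let $S$ be the strip between the leaves of $t_1$ and $t_2$. The images in $T$ of its translates are at least $d(t_0,t_1)$ apart, so $\overline S$ embeds in $X$ as a closed set. Map $S$ conformally onto $\D$. The two leaves become open boundary arcs on which $v$ takes two different constant values. As $v$ has finite Dirichlet integral, the arcs have no common endpoint. So there is a further boundary arc near which every $\chi_n$ vanishes.

In both cases the Poincar\'e inequality forces $\chi_n\to0$, a contradiction. Hence $v\equiv0$.
\end{proof}

\subsection{Uniqueness}

The two lemmas show that $q$ realizes $F$ asymptotically. If $q'$ does too, its projection is a harmonic map $h':\X\to\overline T$. The function $d(h,h')$ is subharmonic and is bounded by a sum of two Dirichlet potentials. It is constant by Lemma~\ref{liou}(a), so $q'=q$ by \eqref{close}. \qed

\section{Proof of Theorem \ref{exist}}

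Here $X$ is any open Riemann surface. Fix an exhaustion $X_0\Subset X_1\Subset\cdots$ by compact connected smooth subsurfaces whose complements have no relatively compact components. We take $X_1=\{|z|\leq1\}$ and $X_0=\{|z|\leq1/2\}$ in a chart.

We use three classical theorems on open Riemann surfaces \cite{Fo}: Runge approximation on such subsurfaces, with interpolation of finitely many jets; the existence of holomorphic functions with prescribed zeros; and the existence of holomorphic $1$-forms with prescribed periods.

At each step we extend a function so that its new critical values are large. We then make them real by post-composing with a polynomial, as in Belyi's argument \cite{Bel}.

\subsection{Two tools}

The first is a version of Hilbert's lemniscate theorem, with the usual potential-theoretic proof.

\begin{lem}\label{lemn}
Let $X_n'\Subset X_{n+1}$ be obtained by adding a collar to $X_n$, and let $E\subset X_n$ be finite. There is a function $p$, holomorphic near $X_{n+1}$ and vanishing on $E$, such that $|p|<1$ on $X_n$ and $|p|>1$ on $X_{n+1}\setminus\interior X_n'$. We may assume that $p$ has no critical point in $X_{n+1}\cap\{|p|=1\}$.
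\end{lem}

\begin{proof}
Let $V$ equal $0$ on $X_n$ and $1$ on $\partial X_{n+2}$, and be harmonic in between. Then $V>3\epsilon$ on $X_{n+2}\setminus\interior X_n'$ for some $\epsilon>0$. We can write $V=1-\int\mathcal G(\cdot,a)\,d\mu(a)$, where $\mathcal G$ is the Green function of $X_{n+2}$ and $\mu$ is a positive measure on $\partial X_n$.

Approximate $\mu$ weakly by finite sums $N^{-1}\sum\delta_{a_i}$ with $a_i\in\partial X_n$. The corresponding subharmonic functions $V_N$ converge to $V$ locally uniformly off $\partial X_n$. For large $N$ we get $V_N>5\epsilon/2$ on $X_{n+1}\setminus\interior X_n'$. We also get $V_N<3\epsilon/2$ on $\{V=\epsilon\}$, and hence on $X_n$.

The conjugate periods of $NV_N$ around the points $a_i$ are multiples of $2\pi$. Modulo $2\pi$ there are finitely many other periods, and we can cancel them by adding a harmonic function bounded independently of $N$. This gives a holomorphic $p_N$ with $\log|p_N|=N(V_N-2\epsilon)+O(1)$. Multiply $p_N$ by a fixed holomorphic function with zero set $E$, and take $N$ large. Multiplying by a constant close to $1$ arranges the last condition.
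\end{proof}

The second tool is a family of polynomials. Let $Q(w)=w/2+w^2$, and put $P_j=2^jQ^{\circ j}$. These are real polynomials with real critical values, and they have the following properties.
\begin{enumerate}
\item[(P1)] If $|w|\leq1/8$, then $|P_j(w)-w|\leq10|w|^2$.
\item[(P2)] If $|w|\geq2$, then $|P_j(w)|\geq|w|$ and $|P_j(w)|\geq2^j(|w|/2)^{2^j}$. If $|w|\leq A$ and $A\geq2$, then $|P_j(w)|\leq2^j(2A)^{2^j}$.
\item[(P3)] The sets $P_j^{-1}(\R)$ increase with $j$, and their union is dense in $\{|w|>2\}$.
\end{enumerate}
For (P1), use $|Q^{\circ j}(w)|\leq(5/8)^j|w|$ and $P_{j+1}-P_j=2^{j+1}(Q^{\circ j})^2$. Property (P2) follows by induction. For (P3), on a disk missing the union the functions $\arg Q^{\circ j}$ would be uniformly bounded. The B\"ottcher coordinate $\lim(Q^{\circ j})^{1/2^j}$ would then have constant argument there, which is impossible.

\subsection{The induction}

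We construct functions $f_n$, holomorphic near $X_n$ and with real critical values on $X_n$, such that
\begin{equation}\label{ind}
\min_{\partial X_n}|f_n|>3\lambda_n,\qquad\lambda_n=2^{n+5}M_n^2,\qquad M_n=1+\max_{X_{n-1}}|f_n| .
\end{equation}
We will also arrange that
\begin{equation}\label{ind2}
|f_{n+1}-f_n|<2^{-n}\ \text{ on }X_{n-1},\qquad|f_{n+1}|>2\lambda_n\ \text{ on }\partial X_n .
\end{equation}
Start with $f_1=(2z)^N$ for a large $N$.

Given $f_n$, write $\lambda=\lambda_n$, and let $E$ be its set of critical points in $X_n$. Choose $X_n'$ so that $f_n$ is holomorphic near $X_n'$ and $|f_n|>3\lambda$ on the collar. Let $\tilde f$ be holomorphic on $X$, very close to $f_n$ on $X_n'$, and equal to $f_n$ to high order on $E$. Take $p$ from Lemma~\ref{lemn}, and put $g=\tilde f+p^N$.

For large $N$, the quotient $dg/df_n$ is holomorphic and close to $1$ on $X_n$. So the critical points of $g$ in $X_n$ are the points of $E$, and there $g=f_n$ is real.

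\medskip
\textit{Claim. For large $N$, we have $|g|>2\lambda$ at every critical point of $g$ in $X_{n+1}\setminus X_n$.}

Otherwise there are critical points $x_N\to x$ with $|g(x_N)|\leq2\lambda$, along a sequence $N\to\infty$. Then $p(x_N)^N$ is bounded, so $|p(x)|\leq1$ and $x$ lies in the collar. There $|\tilde f|>5\lambda/2$, so $|p(x_N)|^N\geq\lambda/2$ eventually. Hence $|p(x)|=1$ and $dp(x)\neq0$. Now $Np^{N-1}dp$ tends to infinity at $x_N$, which contradicts $dg(x_N)=0$. This proves the claim.

\medskip
Put $A=\max\{2,(1+\max_{X_n}|f_n|)/\lambda\}$. Fix $N$ so large that, in addition,
\begin{equation}\label{gb}
|g-f_n|<2^{-n-1}\ \text{ on }X_n,\qquad|g|>2\lambda(2A)^3\ \text{ on }\partial X_{n+1}.
\end{equation}

Let $y_1,\dots,y_s$ be the critical points of $g$ in $X_{n+1}$. Choose holomorphic functions $\varphi_i$ on $X$ with $\varphi_i(y_l)=\delta_{il}$, and with $d\varphi_i/dg$ holomorphic on $X_{n+1}$. For small $\epsilon_i$, adding $\sum\epsilon_i\varphi_i$ to $g$ keeps the critical points in $X_{n+1}$ unchanged and moves the $i$th critical value by $\epsilon_i$. By the claim and (P3), we may therefore assume that $P_j(g(y_i)/\lambda)\in\R$ for all $i$ and all large $j$, while keeping \eqref{gb}.

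Define $f_{n+1}=\lambda P_j(g/\lambda)$. Its critical values on $X_{n+1}$ are real. On $X_{n-1}$ we have $|g|\leq M_n$, so (P1) gives $|f_{n+1}-g|\leq10M_n^2/\lambda<2^{-n-1}$. On $\partial X_n$, (P2) gives $|f_{n+1}|\geq|g|>2\lambda$. This proves \eqref{ind2}. By (P2) and \eqref{gb},
\[
\max_{X_n}|f_{n+1}|\leq\lambda2^j(2A)^{2^j},\qquad\min_{\partial X_{n+1}}|f_{n+1}|\geq\lambda2^j(2A)^{3\cdot2^j}.
\]
So \eqref{ind} holds for $n+1$ once $j$ is large.

\subsection{The limit}

By \eqref{ind2}, the $f_n$ converge locally uniformly to a holomorphic function $f$ with $|f|\geq2\lambda_n-1$ on $\partial X_n$. As $\lambda_n\to\infty$, the function $f$ is unbounded on every divergent path. In particular it is nonconstant, and the metric $|df|$ is complete. By Hurwitz's theorem its critical values are real.

Thus $f$ is a covering over $\C\setminus\R$, and it maps each component of $X\setminus f^{-1}(\R)$ conformally onto a half-plane. So $|\Im f|\in\HP(X)$, with differential $df^2$. By completeness, each half-plane is attached along its whole boundary line. The surface therefore retracts vertically onto $f^{-1}(\R)$, which is connected. \qed

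\end{document}
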